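# Rigid orderings and their closures: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahé, Mináč and Smith classified the rigid subgroups of the multiplicative group of a field by subgroups of its W-group, and constructed closures for them. We give a short proof of both results. The classification follows from one formula for the square of an automorphism, and a single extension argument produces the closures for all three families. The valuation needed when $-1$ lies outside the subgroup is constructed directly.

**Contents**

1. Introduction
2. Squares in W-groups and additive structures
3. Classification of rigid orderings
4. Valuations attached to rigid orderings
5. Construction of closures
6. Additive structures under quadratic extensions
7. Concluding remarks

## §1. Introduction

Let $F$ be a field of characteristic different from $2$. The orderings of $F$ are detected by involutions in a small Galois group, the W-group of $F$ [MiSp1]. Mahé, Mináč and Smith [MMS] extended this correspondence to other subgroups $T\subseteq\dot F=F\setminus\{0\}$ containing the squares. Their main result has two parts.

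- The rigid groups $T$ correspond to three explicit families of subgroups of the W-group [MMS, Theorem 7.10].
- These $T$ have closures analogous to euclidean closures, provided that in level $1$ a suitable valuation is nondyadic [MMS, Corollary 8.12, Theorems 8.18 and 8.20].

We prove both parts in full, as Theorems 3.1 and 5.1. References to [MMS] follow the numbering of the 2001 preprint.

The original classification treats the families separately. It examines restrictions to cyclic and dihedral extensions case by case, and quotes the theory of fans [BK], [CrSm] for the third family. The original construction of closures quotes valuation theorems from [AEJ], [Br] and [Ef], and passes through six lemmas on lifting and enlarging orderings. None of these results is used here. Rigidity becomes a statement about products of two linear forms over $\mathbb F_2$. For closures we extend the homomorphism $\dot F\to\dot F/T$ instead of its kernel, so the quotient never changes.

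Several ideas come from earlier work. The case $T=\dot F^2$ of the classification goes back to [MiSp1] and [MiSm]. Lemma 2.2 is an explicit form of the duality in [MiSp2]. Testing commutation against the relation $a+b=1$ underlies [BoT], [EfMi2] and [To], whose main theorems for the prime $2$ assume that $-1$ is a square. Section 4 is a shortened form of the method of Jacob, Ware and Arason–Elman–Jacob. The plan of reducing closures to the residue field is that of [MMS].

**Notation 1.1.** Let $F(2)$ be the quadratic closure of $F$ and $F^{(2)}=F(\sqrt{\dot F})$. Let $F^{(3)}$ be the compositum of the quadratic extensions of $F^{(2)}$ that are Galois over $F$. The *W-group* is $\mathcal G_F=\operatorname{Gal}(F^{(3)}/F)$. Its Frattini subgroup $\Phi=\operatorname{Gal}(F^{(3)}/F^{(2)})$ has exponent at most $2$. For $a\in\dot F$, define $\chi_a\colon\mathcal G_F\to\mathbb F_2$ by $\sigma\sqrt a=(-1)^{\chi_a(\sigma)}\sqrt a$.

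For a closed subgroup $H$, put $P_H=\{a\in\dot F:\chi_a(H)=0\}$, and let $\Phi(H)$ be the closed subgroup generated by the squares in $H$. Call $H$ *essential* if $H\cap\Phi=\Phi(H)$. In that case Kummer theory identifies $\dot F/P_H$ with $\operatorname{Hom}_{\rm cont}(H,\mathbb F_2)$. By the Frattini argument, no proper closed subgroup of an essential $H$ has the same image as $H$ modulo $\Phi$.

Every closed subgroup $E$ contains an essential $N$ with $N\Phi=E\Phi$. Indeed, by compactness and Zorn's lemma there is a minimal closed $N\subseteq E$ with this property. By minimality, each maximal open subgroup of $N$ contains $N\cap\Phi$. In particular, every subgroup $T\supseteq\dot F^2$ of $\dot F$ is $P_H$ for some essential $H$.

**Definition 1.2.** Let $T$ be a subgroup of $\dot F$ containing $\dot F^2$. Write $\pm T=T\cup -T$, and let $aT+bT$ be the set of nonzero elements $as+bt$ with $s,t\in T\cup\{0\}$.

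(1) $T$ is *rigid* if $T+aT\subseteq T\cup aT$ for all $a\in\dot F\setminus\pm T$. Its *level* is the least number of elements of $T$ with sum $-1$, or $\infty$ if there is no such sum.

(2) $T$ is an *$H$-ordering* if it equals $P_{H'}$ for an essential subgroup $H'\cong H$.

(3) For a possibly empty set $I$, put
$$C(I)=C_4^I\times C_4,\qquad S(I)=C_4^I\rtimes C_4,\qquad D(I)=C_4^I\rtimes C_2.$$
In the last two groups, a generator of the outer factor acts by inversion. A $C_4$-ordering is called a $C(\emptyset)$-ordering if its level is $1$, and an $S(\emptyset)$-ordering if its level is $2$.

(4) An *$H$-closure* of an $H$-ordering $T$ is a field $F\subseteq K\subseteq F(2)$ such that $\mathcal G_K\cong H$ and inclusion induces an isomorphism $\dot F/T\to\dot K/\dot K^2$.

Such a $K$ is maximal in the sense of [MMS, Definition 1.4]. Any larger subfield of $F(2)$ contains a quadratic extension of $K$, in which some element of $\dot F\setminus T$ becomes a square.

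Apart from textbook facts, we need only the following general description of $F^{(3)}$, which [MMS] also uses.

**Theorem 1.3** (Villegas; Mináč–Spira [MiSp2, Corollary 2.18]; see also [EfMi1]). *The field $F^{(3)}$ is the compositum of the Galois extensions of $F$ whose group is $C_2$, $C_4$ or the dihedral group of order $8$.*

The classification occupies §§2–3, and the construction of closures §§4–5. Section 6 records a by-product which is not needed for either.

## §2. Squares in W-groups and additive structures

A *Steinberg pair* is a pair $(a,b)$ of elements of $\dot F$ whose sum is a square, possibly $0$. We begin by putting rigidity in a symmetric form.

**Lemma 2.1.** (1) *$T$ is rigid if and only if every Steinberg pair satisfies one of the conditions*

$$(\alpha)\quad a\in T,\ \text{ or }\ b\in T,\ \text{ or }\ ab\in -T;\qquad\qquad(\beta)\quad a,b\in -T.$$

(2) *Let $T$ be rigid with $-1\notin T$, so that $(\alpha)$ and $(\beta)$ exclude each other. If some Steinberg pair satisfies $(\beta)$, the level is $2$. Otherwise $T+T=T$ and the level is infinite.*

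*Proof.* (1) Pairs with sum $0$ satisfy $(\alpha)$, so after dividing by a square we need only consider $a+b=1$. Rigidity means that $1-a\in T\cup -aT$ whenever $a\notin\pm T$. Equivalently, if $(\alpha)$ fails for $(a,b)$, then $a\in -T$. Exchanging $a$ and $b$ gives the assertion.

(2) If $a+b=x^2$ with $a,b\in -T$, then $x\ne0$ and $-1=-a/x^2-b/x^2\in T+T$. If there is no such pair, then for $t\in T$ the pair $(-t,1+t)$ satisfies $(\alpha)$. This forces $1+t\in T$. ∎

**Lemma 2.2.** *For each Steinberg pair there is a continuous homomorphism $\lambda_{a,b}\colon\Phi\to\mathbb F_2$ such that*
$$\lambda_{a,b}(\sigma^2)=\chi_a(\sigma)\chi_b(\sigma)\qquad(\sigma\in\mathcal G_F).$$
*These homomorphisms separate the points of $\Phi$.*

*Proof.* Write $a+b=x^2$ and put $y=\sqrt{x+\sqrt a}$. Then $y\neq0$ and $(\sqrt b/y)^2=x-\sqrt a$. Hence $F^{(2)}(y)$ is Galois over $F$ and independent of the choices of sign, and $y\in F^{(3)}$. For $\gamma\in\Phi$, define $\lambda_{a,b}$ by $\gamma y=(-1)^{\lambda_{a,b}(\gamma)}y$.

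If $\sigma$ fixes $\sqrt a$, then $\sigma y=\pm y$ and $\sigma^2y=y$. Otherwise $\sigma y=\epsilon\sqrt b/y$ with $\epsilon=\pm1$, and
$$\sigma^2y=\epsilon\,\frac{\sigma\sqrt b}{\sigma y}=\frac{\sigma\sqrt b}{\sqrt b}\,y .$$
This proves the formula.

A cyclic extension of degree $4$, or a dihedral one of degree $8$, is the normal closure of a quartic field $F\bigl(\sqrt{x+z\sqrt d}\bigr)$. Here $d$ is a nonsquare, and $z\neq0$ because the field is not biquadratic. The extension therefore lies in the field $F^{(2)}(y)$ belonging to the pair $(z^2d,\,x^2-z^2d)$. By Theorem 1.3, the elements $y$ generate $F^{(3)}$ over $F^{(2)}$, which proves the last assertion. ∎

Now let $H$ be essential and $T=P_H$. For $c\in\dot F\setminus T$, put $H[c]=\{\sigma\in H:\chi_c(\sigma)=1\}$.

**Lemma 2.3.** *Let $a,b\in\dot F$ and $c\in\dot F\setminus T$. The function $\chi_a\chi_b$ is*

1. *additive on $H$ if and only if $a\in T$, $b\in T$ or $ab\in T$;*
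2. *identically $0$ on $H[c]$ if and only if $a\in T$, $b\in T$ or $ab\in cT$;*
3. *identically $1$ on $H[c]$ if and only if $a,b\in cT$.*

*Proof.* A product of two linear forms over $\mathbb F_2$ is additive exactly when they are dependent, which gives (1). The linear system $\chi_a=\chi_b=\chi_c=1$ has no solution in $H$ exactly when an odd number of the three forms sum to zero on $H$. This gives (2). Finally, $\chi_c$ is the only linear form equal to $1$ on all of $H[c]$, which gives (3). ∎

**Proposition 2.4.** (1) *If $-1\in T$, then $T$ is rigid if and only if $H$ is abelian.*

(2) *If $-1\notin T$, then $T$ is rigid if and only if all elements of $H[-1]$ have the same square $\delta$. In that case the level is infinite if $\delta=1$, and is $2$ otherwise.*

*Proof.* (1) The group $H$ is abelian exactly when squaring is a homomorphism on it. By Lemma 2.2, this means that $\chi_a\chi_b$ is additive on $H$ for every Steinberg pair. Since $T=-T$, Lemmas 2.3(1) and 2.1(1) identify this with rigidity.

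(2) By Lemma 2.3 with $c=-1$, conditions $(\alpha)$ and $(\beta)$ say that $\chi_a\chi_b$ is identically $0$, respectively $1$, on $H[-1]$. Now apply Lemmas 2.1 and 2.2. ∎

## §3. Classification of rigid orderings

We set aside the trivial case $H=\{1\}$, $T=\dot F$.

**Theorem 3.1.** *Let $H\neq\{1\}$ be essential and $T=P_H$. Then $T$ is rigid if and only if $H$ is isomorphic to some $C(I)$, $S(I)$ or $D(I)$. More precisely, the $C(I)$-, $S(I)$- and $D(I)$-orderings are exactly the rigid groups $T$ with $\dim_{\mathbb F_2}\dot F/T=|I|+1$ and level $1$, $2$ and $\infty$ respectively.*

*Proof.* Suppose that $T$ is rigid, and let $H^+$ be the kernel of $\chi_{-1}$ on $H$. If $-1\in T$, then $H^+=H$ is abelian by Proposition 2.4. Otherwise fix $\tau\in H[-1]$. For $\sigma\in H^+$, the same proposition gives $(\sigma\tau)^2=\tau^2$, that is, $\tau\sigma\tau^{-1}=\sigma^{-1}$. Inversion is thus an automorphism of $H^+$, so $H^+$ is again abelian.

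Choose an essential $N\subseteq H^+$ with $N\Phi=H^+\Phi$. Since $N$ is compact and abelian, $N\cap\Phi=\Phi(N)$ is the set of squares in $N$. For every $a\in\dot F$, Lemma 2.2 gives
$$\lambda_{a,-a}(\sigma^2)=\begin{cases}\chi_a(\sigma)&\text{if }\chi_{-1}(\sigma)=0,\\ 0&\text{if }\chi_{-1}(\sigma)=1.\end{cases}\tag{3.1}$$
Hence any $\sigma\in N$ with $\sigma^2=1$ lies in $\Phi$. The elements of order at most $2$ in $N$ are therefore exactly the squares. The Pontrjagin dual of $N$ has the same property and, having bounded exponent, is a direct sum of cyclic groups. These must all have order $4$, so $N\cong C_4^J$ for some set $J$.

If $-1\in T$, then $H=N$, which has the form $C(I)$.

If $-1\notin T$, then $N\langle\tau\rangle$ has the same image as $H$ modulo $\Phi$, and so equals $H$. Clearly $\tau^{\pm1}\notin N$. If $\tau^2\in N$, write $\tau^2=\sigma^2$ with $\sigma\in N$. Then (3.1) gives $\chi_a(\sigma)=0$ for all $a$, so $\sigma\in\Phi$ and $\tau^2=1$. Thus $H=N\rtimes\langle\tau\rangle$. By Proposition 2.4, this is $S(J)$ in level $2$ and $D(J)$ in infinite level.

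Conversely, suppose that $H$ is one of the listed groups. If $I=\emptyset$, then $T$ has index $2$ and is trivially rigid. So assume $I\neq\emptyset$, whence $|\dot F/T|\geq4$.

If $H\cong C(I)$, then each $\chi_a\chi_{-a}$ is additive on $H$ by Lemma 2.2. Taking $a\notin\pm T$ in Lemma 2.3(1) gives $-1\in T$, and Proposition 2.4(1) applies.

If $H\cong S(I)$ or $D(I)$, let $\tau$ generate the outer factor. All elements outside the index $2$ subgroup $C_4^I\times\langle\tau^2\rangle$ have square $\tau^2$. They form a set $H[c]$ for some $c\notin T$. Choose $a\notin\pm T\cup cT$. By Lemma 2.2, $\chi_a\chi_{-a}$ is constant on $H[c]$, and Lemma 2.3 leaves only the possibility $-a^2\in cT$. Hence $-1\notin T$ and $H[c]=H[-1]$, and Proposition 2.4(2) applies.

Finally, the three families are disjoint except for $C(\emptyset)=S(\emptyset)$. Indeed, only the groups $D(I)$ have an involution outside the Frattini subgroup, and $S(I)$ is nonabelian for $I\ne\emptyset$. So the level is as stated. In each case $\operatorname{Hom}_{\rm cont}(H,\mathbb F_2)$ has dimension $|I|+1$. ∎

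## §4. Valuations attached to rigid orderings

For a valuation with maximal ideal $\mathfrak m$, let $U$ denote its group of units. It is *$T$-compatible* if $1+\mathfrak m\subseteq T$, and *nondyadic* if $2\in U$.

The next statement is known from [AEJ, Theorem 2.16] and [Br]. The set $X_0$ below and the control of $1-xy$ come from [Ja], [Wa] and [AEJ]; see also [EP, §2.2]. The proof given here is short because it uses $-1\notin T$ throughout.

**Proposition 4.1.** *Let $T$ be rigid with $-1\notin T$. Then $F$ has a nondyadic $T$-compatible valuation with $[UT:T]\le4$. If $T$ has level $2$, it can be chosen with $[UT:T]=2$.*

*Proof.* Put $X_0=\{x\in\dot F\setminus\pm T:1+x\in T\}$. For $x\notin\pm T$, rigidity says that exactly one of $x,x^{-1}$ belongs to $X_0$. For $x,y\in X_0$, the identities
$$1-xy=(1+x)-x(1+y)=(1+y)-y(1+x)$$
give
$$1-xy\in(T\cup -xT)\cap(T\cup -yT).\tag{4.1}$$

*Step 1: making $X_0$ symmetric.* Call $x\in X_0$ *one-sided* if $-x\notin X_0$, that is, if $-x^{-1}\in X_0$.

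Suppose $x,y$ are one-sided and $xy\notin T$. Applying (4.1) to $x,y$ and to $-x^{-1},-y^{-1}$ shows that $1-xy$ and $1-(xy)^{-1}$ lie in $T$. So does their quotient $-xy$. Thus all one-sided elements lie in one coset of $\pm T$. Together with $\pm T$ they generate a group $B$ with $[B:T]\le4$.

In level $2$ there are no one-sided elements, so $B=\pm T$. To see this, write $t_1+t_2+t_3=0$ with $t_i\in T$ and $t_1=1$. For $z\notin\pm T$ and $\{i,j,k\}=\{1,2,3\}$ we have
$$t_i+z\in T\ \Longrightarrow\ t_j-z\in T .$$
Otherwise rigidity gives $t_j-z\in -zT$, and then $-t_k=(t_i+z)+(t_j-z)\in T\cup -zT$, which is impossible. For $x\in X_0$, three applications show in turn that $t_2-x$, $t_3+x$ and $1-x$ belong to $T$.

*Step 2: the maximal ideal.* Put
$$X=X_0\setminus B,\qquad M=X\cup XX,$$
where $XX$ is the set of products of two elements of $X$. Then $X=-X$ and $M=-M$. For $x\notin B$, exactly one of $x,x^{-1}$ lies in $X$.

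For $x,y\in X$, apply (4.1) to $x,y$ and to $-x,-y$. This gives $1-xy\in(T\cup -xT)\cap(T\cup xT)=T$. Hence $1+M\subseteq T$.

Moreover $M\cap M^{-1}=\emptyset$. For if $z,z^{-1}\in M$, then $z=(1+z)/(1+z^{-1})\in T$, and in the same way $-z\in T$.

*Step 3: the ring.* For $z\in\dot F$ the following are equivalent:

$$\text{(i) } z^{-1}\notin M;\qquad\text{(ii) } zX\subseteq M;\qquad\text{(iii) } 1+zX\subseteq T.$$

Assume (i), and let $x\in X$. If $zx\in B$, then $z\notin B$, so $z\in X$ and $zx\in XX$. If $zx\notin B$, then $zx\in X$, since otherwise $z^{-1}=x\,(zx)^{-1}\in XX$. Thus (ii) holds, and (ii) implies (iii) by Step 2. If (i) fails, then either $z^{-1}=x\in X$ and $1+z(-x)=0$, or $z^{-1}=xy$ with $x,y\in X$ and $1+zx=1+y^{-1}\notin T$. So (iii) fails.

Let $O$ consist of $0$ and the elements satisfying these conditions. By (i), $O$ contains $\pm1$, the set $M$, and at least one of $z,z^{-1}$ for each $z\in\dot F$. For nonzero $z,z'\in O$, condition (ii) gives $zM\subseteq M\cup MX\subseteq M$, and hence $zz'X\subseteq M$. So $O$ is closed under multiplication.

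For $x\in X$, put $x'=x/(1+x)$. Then $x'\notin B$ and $1-x'=(1+x)^{-1}\in T$, so $x'\in -X=X$. For $z\in O$ it follows that
$$1+(1+z)x=(1+x)(1+zx')\in T.$$
Thus $1+O\subseteq O$ by (iii). Writing $z+z'=z(1+z'/z)$, with the roles chosen so that $z'/z\in O$, shows that $O$ is closed under addition.

Hence $O$ is a valuation ring, and by (i) its maximal ideal is $M\cup\{0\}$. It is $T$-compatible by Step 2. It is nondyadic because $1-2\notin T$. Every element of $\dot F\setminus B$ lies in $M$ or $M^{-1}$, so $\pm T\subseteq UT\subseteq B$. ∎

## §5. Construction of closures

We use the following standard facts. A valuation extends to every overfield, and the extensions to a quadratic extension satisfy $\sum e_if_i\le2$ [EP, Chapter 3]. A preordering is the intersection of the orderings containing it. An ordering of a field $k$ extends to $k(\sqrt t)$ when $t$ is positive.

**Theorem 5.1.** *Every $S(I)$-ordering and every $D(I)$-ordering $T$ of $F$ has a closure. So does every $C(I)$-ordering $T$ for which there is a nondyadic $T$-compatible valuation with $[UT:T]\le2$.*

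*Proof.* By Theorem 3.1, $T$ is rigid. Let $v$ be the valuation given by the hypothesis or by Proposition 4.1, and extend it to $F(2)$. For an intermediate field $K$, write $U_K$, $\mathfrak m_K$ and $\bar K$ for its units, maximal ideal and residue field.

Let $\varphi\colon\dot F\to A=\dot F/T$ be the projection, and put $A_0=\varphi(U_F)$. Then $|A_0|\le2$, except that $|A_0|=4$ is possible in infinite level.

Call $(K,\psi)$ *admissible* if $F\subseteq K\subseteq F(2)$, the homomorphism $\psi\colon\dot K\to A$ extends $\varphi$, and the following hold.

- (a) $\psi(1+\mathfrak m_K)=1$ and $\psi(U_K)=A_0$. Thus $\psi$ induces a surjection $\bar\psi\colon\bar K^\times\to A_0$, whose kernel we call $R$.
- (b) If $T$ has infinite level, then $R$ is closed under addition.

In case (b), $R$ is a preordering of index $2$ or $4$. It is therefore an ordering or the intersection of two orderings.

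The pair $(F,\varphi)$ is admissible. For (b), let $s,t\in T\cap U_F$. Then $s+t\in T$ by Lemma 2.1, and $s+t$ is a unit because otherwise $-s/t\in1+\mathfrak m_F\subseteq T$. Admissibility is preserved by unions of chains, so there is a maximal admissible pair $(K,\psi)$.

**Claim.** $\ker\psi=\dot K^2$.

The kernel contains $\dot K^2$ since $A$ has exponent $2$. Suppose it contains a nonsquare $t$, and put $L=K(\sqrt t)$. After multiplying $t$ by a square, one of two cases occurs.

1. $v(t)\notin2v(\dot K)$. Then $e=2$ and $f=1$. So $\bar L=\bar K$, and $\dot KU_L$ is a subgroup of index $2$ in $\dot L$ not containing $\sqrt t$.
2. $t$ is a unit. Then $\bar L=\bar K(\sqrt{\bar t})$ and $\dot L=\dot KU_L$. This is clear if $\bar t$ is a nonsquare, as then $f=2$. If $\bar t=\bar c^{\,2}$, the conjugates $c\pm\sqrt t$ have product in $\mathfrak m_K$, while their sum $2c$ is a unit. Exactly one of them is a unit, so $v|_K$ has two extensions to $L$, and $e=f=1$.

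We first extend $\bar\psi$ to $\theta\colon\bar L^\times\to A_0$, preserving (b). Only the case $\bar L=\bar K(\sqrt{\bar t})\ne\bar K$, with $\bar t\in R$, needs an argument.

In finite level, note that an element of $\bar K^\times$ which becomes a square in $\bar L$ is a square or $\bar t$ times a square. It thus lies in $R$, and $\theta$ exists by linear algebra over $\mathbb F_2$.

In infinite level, extend to $\bar L$ each of the one or two orderings containing $R$, and let $R'$ be the intersection of the chosen extensions. Then $R'\cap\bar K=R$ and $[\bar L^\times:R']\le|A_0|$. Hence $\bar L^\times/R'\cong\bar K^\times/R\cong A_0$, which defines $\theta$.

Now put
$$\psi'(ku)=\psi(k)\,\theta(\bar u)\qquad(k\in\dot K,\ u\in U_L).$$
This is well defined because $\dot K\cap U_L=U_K$. In case 2 it defines $\psi'$ on all of $\dot L$. In case 1 we complete the definition by $\psi'(\sqrt t)=1$, which is consistent with $\psi(t)=1$. The pair $(L,\psi')$ is admissible, contrary to maximality. This proves the Claim.

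It follows that inclusion induces an isomorphism $\dot F/T\cong\dot K/\dot K^2$. It remains to identify $\mathcal G_K$.

The group $R$ is rigid. This is trivial when its index is at most $2$. If $R$ is the intersection of two orderings and $a\notin\pm R$, then $R\cup aR$ is one of those orderings, and so contains $R+aR$.

Now let $a+b=1$ with $a,b\in\dot K$. If $a$ and $b$ are not both units, then one of $a$, $b$, $-b/a$ lies in $1+\mathfrak m_K\subseteq\dot K^2$. So $(\alpha)$ holds for $\dot K^2$. If both are units, then $(\bar a,\bar b)$ satisfies $(\alpha)$ or $(\beta)$ for $R$. The same condition then holds for $(a,b)$ and $\dot K^2$, because $U_K\cap\dot K^2$ is the inverse image of $R$. By Lemma 2.1, $\dot K^2$ is rigid.

If $T$ has infinite level, (b) excludes $(\beta)$, so $\dot K^2$ has infinite level too. Levels $1$ and $2$ are preserved because $\dot K^2\cap F=T$. Thus $\dot K^2$ is rigid with the same level and index as $T$. Theorem 3.1, applied to $\mathcal G_K$ as an essential subgroup of itself, shows that $\mathcal G_K$ is the required group. ∎

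**Remark 5.2.** For every intermediate field $L$ of $K/F$, the group $\dot K^2\cap L$ is rigid with the same level and index as $T$. Taking $L=F(\sqrt t)$ with $t\in T$ recovers [MMS, Theorem 8.11].

## §6. Additive structures under quadratic extensions

Lemma 2.2 also gives [MMS, Theorem 9.10], under weaker hypotheses. Let $F_2/F_1$ be a quadratic extension. The generators in that lemma show that $F_1^{(3)}\subseteq F_2^{(3)}$, so there is a restriction map $\rho\colon\mathcal G_{F_2}\to\mathcal G_{F_1}$. Assume that $H_2\subseteq\mathcal G_{F_2}$ and $H_1=\rho(H_2)$ are essential. Put $T_j=P_{H_j}$, so that $T_1=T_2\cap F_1$.

**Proposition 6.1.** *If $\dot F_1/T_1\to\dot F_2/T_2$ is bijective and $T_1+aT_1=(T_2+aT_2)\cap F_1$ for all $a\in\dot F_1$, then $\rho\colon H_2\to H_1$ is an isomorphism. The converse holds if there is a continuous homomorphic retraction $r\colon\mathcal G_{F_1}\to H_1$.*

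*Proof.* The additive condition says that, for $a,b\in\dot F_1$, the relation $1\in aT_2+bT_2$ implies $1\in aT_1+bT_1$.

Assume the hypotheses, and let $\gamma\in H_2\cap\ker\rho$. Bijectivity gives $\gamma\in\Phi(H_2)$. For a Steinberg pair $(a',b')$ of $F_2$, choose $a,b\in\dot F_1$ in the same $T_2$-cosets. The form $\langle a',b'\rangle$ represents $1$, so $1=as+bt$ with $s,t\in T_1\cup\{0\}$. On squares in $H_2$, and hence on $\Phi(H_2)$, the map $\lambda_{a',b'}$ equals $0$ if $st=0$ and equals $\lambda_{as,bt}\circ\rho$ otherwise. So all these maps kill $\gamma$, and $\gamma=1$.

For the converse, bijectivity follows by duality. Let $1=as+bt$ with $a,b\in\dot F_1$ and $s,t\in T_2$; the case of a zero coefficient is trivial. Take $y$ as in Lemma 2.2 for the pair $(as,bt)$, and put $y_0=y$, $y_1=\sqrt{bt}/y$. Define $c\colon\mathcal G_{F_2}\to\mathbb F_2$ by $\sigma y=(-1)^{c(\sigma)}y_{\chi_{as}(\sigma)}$. Then
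$$c(\sigma\tau)=c(\sigma)+c(\tau)+\chi_{bt}(\sigma)\chi_{as}(\tau),$$
so $\chi_{bt}\cup\chi_{as}=0$ in $H^2(\mathcal G_{F_2},\mathbb F_2)$. Pull back along $(\rho|_{H_2})^{-1}\circ r$. The two characters become $\chi_{b_1}$ and $\chi_{a_1}$, with $a_1\in aT_1$ and $b_1\in bT_1$. The quaternion algebra $(a_1,b_1)$ therefore splits over $F_1$, and $1\in aT_1+bT_1$. ∎

## §7. Concluding remarks

The classification uses no valuation theory, and so covers every level $1$ ordering, including those arising from dyadic valuations. Theorem 1.3 is needed only to show that the maps $\lambda_{a,b}$ separate points.

In the construction of closures, the nondyadic hypothesis is what makes $2c$ a unit in case 2 of the Claim. It is automatic when $-1\notin T$. In level $1$ it cannot be omitted, by [MMS, Proposition 8.15].
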